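# $C^{1,1}$ regularity for the degenerate special Lagrangian equation, and the sharp phase threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pidaparthy and Rubinstein proved one-sided Hessian bounds in the top two branches of the degenerate special Lagrangian equation. We prove two-sided bounds for solutions in the same branches. In every dimension $n\ge2$, the Rubinstein–Solomon weak geodesics of positive Lagrangian graphs are locally $C^{1,1}$ in space-time when the phase satisfies $|c|\ge\frac{n-1}{2}\pi$. This fails for every other phase, and $C^{1,1}$ cannot be replaced by $C^2$. For arbitrary lateral boundary values we show that, apart from one exceptional case, the singular set is a union of hyperplane sections.

## 1. Introduction

### 1.1 The equation

For a symmetric $n\times n$ matrix $B$, put $G(B)=\sum_j\arctan\lambda_j(B)$. The space-time Lagrangian angle of Rubinstein and Solomon [RS, §3] is

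$$
\Theta(A)=G(A^+)+\arg\big(ia_{00}+a^T(I+iA^+)^{-1}a\big),\qquad A=\begin{pmatrix}a_{00}&a^T\\ a&A^+\end{pmatrix}.
$$

Here $\arg\in[-\frac\pi2,\frac\pi2]$, and it is read as $\frac\pi2$ if the first row of $A$ vanishes. If the first row does not vanish, then $\Theta(A)$ is an argument of $\det(\operatorname{diag}(0,I)+iA)\ne0$, and $\Theta(-A)=-\Theta(A)$.

Let $|c|<\frac{n+1}2\pi$ and let $D\subset\mathbb R^n$ be open and connected. A function $u(t,x)$ on $(0,1)\times D$ is a *subsolution of phase $c$* if $\Theta(D^2u)\ge c$ in the viscosity sense. It is a *solution* if, in addition, $-u$ is a subsolution of phase $-c$ [RS, §5]. This is the degenerate special Lagrangian equation (DSL). We write $\phi_0=u(0,\cdot)$ and $\phi_1=u(1,\cdot)$.

By a *geodesic* we mean a solution $u\in C([0,1]\times\overline D)$ that is affine in $t$ on $[0,1]\times\partial D$, where $D$ is bounded, smooth and strictly convex. An endpoint $\phi_j\in C^2(D)$ is *positive* if $|G(D^2\phi_j)-c|<\frac\pi2$.

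### 1.2 Previously known results

* Rubinstein and Solomon [RS, Theorem 1.2] proved that positive endpoints are joined by a unique geodesic. It is Lipschitz in $t$, and it is locally Lipschitz if $|c|\ge\frac n2\pi$. They remark, without proof, that somewhat more should be obtainable in that outermost range.
* Darvas and Rubinstein [DR2] proved convexity in $t$ and a Legendre duality with obstacle problems for $c\ge\frac n2\pi$.
* Pidaparthy and Rubinstein [PR, Theorem 2.1] proved that for $c\ge\frac{n-1}2\pi$, subsolutions are convex in $t$ and 2-convex in $x$ along hyperplanes $t=\ell(x)$. For $c\ge\frac n2\pi$ they proved joint convexity.
* Solomon and Yuval constructed regular geodesics of Lagrangian spheres under $O(n)$ symmetry, and $C^{1,1}$ geodesics by perturbation [SY1, SY2, SY3].
* The recent regularity theory [PR2] does not cover the DSL. That paper announces DSL solutions that are not $C^2$ on the closed cylinder.

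Full $C^{1,1}$ estimates are known for related geodesic equations over closed Kähler manifolds [CTW, CCL, GJWX]. They rest on global maximum principles. Here there is a lateral boundary, up to which $u$ need not even be Lipschitz (§7). To my knowledge, not even interior $C^1$ regularity was known for general DSL geodesics with $n\ge2$, in any branch.

### 1.3 New results

**Theorem A.** *Let $n\ge2$.*

1. *If $|c|\ge\frac{n-1}2\pi$, every geodesic with $\phi_0,\phi_1\in C^{1,1}(\overline D)$ belongs to $C^{1,1}_{\rm loc}((0,1)\times D)$.*
2. *If moreover $\phi_0,\phi_1\in C^3(D)$ are positive, then $u\in C^{1,1}([0,1]\times\overline B)$ for every ball $B\Subset D$.*
3. *For every $|c|<\frac{n-1}2\pi$ there is a geodesic over a ball, with positive endpoints in $C^\infty(\overline D)$, and a time $t_*\in(0,1)$ such that $u(t_*,\cdot)\notin C^{1,\alpha}_{\rm loc}(D)$ for all $\alpha>\frac13$.*

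The next theorem needs no lateral boundary condition. Let $\Sigma$ be the set of points of $(0,1)\times D$ having no neighbourhood on which $u$ is $C^{1,1}$.

**Theorem B.** *Let $n\ge2$, $|c|\ge\frac{n-1}2\pi$ and $(n,|c|)\ne(2,\frac\pi2)$. Let $u\in C([0,1]\times D)$ be a solution with $\phi_0,\phi_1\in C^{1,1}_{\rm loc}(D)$. Then $\Sigma$ is a union of graphs $\{(\ell(x),x):x\in D\}$ of affine functions $\ell:D\to(0,1)$.*

Section 7 shows that these statements are sharp in several further respects.

Subsolutions satisfy no upper Hessian bound. For them we record the sharp lower bound, an easy consequence of [PR] that extends its joint convexity statement into the second branch.

**Proposition C.** *If $c>\frac{n-1}2\pi$ and $u$ is a subsolution, then $u-\frac12\tan(c-\frac n2\pi)|x|^2$ is locally convex in $(t,x)$. The constant is optimal.*

**Method.** As in [DR2, PR], we take the Legendre transform $w$ of $u$ in $t$. An upper bound for $u_{tt}$ amounts to uniform concavity of $w$ in the dual variable. The main new step (§4) shows that if this concavity degenerates at one point, then it degenerates along a whole hyperplane. It uses the strict convexity of $\{G\ge c-\frac\pi2\}$ to build a supersolution that extends across the free boundary of the obstacle problem. No regularity of the free boundary is needed.

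## 2. Preliminaries

Replacing $u$ by $-u$ changes the sign of $c$. So in §§2–5 we assume $n\ge 2$ and

$$
\theta:=c-\tfrac\pi2\in[\tfrac{n-2}2\pi,\tfrac n2\pi),\qquad F:=\{B:G(B)\ge\theta\}.
$$

We call $G(D^2f)=\theta$ *the SL equation*. The case $(n,\theta)=(2,0)$, in which $F=\{\operatorname{tr}\ge0\}$, is called *exceptional*. We use the following known results.

**(T1)** [PR, Theorem 2.1, Corollary 2.3, Proposition 4.1]. A subsolution $u$ of phase $c$ is convex in $t$, and $\inf_tu(t,\cdot)$ is an SL subsolution. If $\Theta(A)\ge c$ and $V\in\mathbb R^n$, the pullback of $A$ under $\xi\mapsto(V\cdot\xi,\xi)$ lies in $F$.

**(T2)** [Y]. The set $F$ is convex.

**(T3)** [WY1, WY2, WdY]. A continuous viscosity solution $f$ of the SL equation in $B_r(x)$ is smooth. Moreover $|D^2f(x)|$ is bounded in terms of $n$, $\theta$ and an upper bound for $r^{-2}\operatorname{osc}f$.

**(T4)** Linear theory. The maximum principle holds for $C^{1,1}_{\rm loc}$ functions satisfying a uniformly elliptic inequality almost everywhere [GT, Theorem 9.1]. Such functions satisfy the corresponding Pucci inequality in the viscosity sense [Bo].

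We also use the weak Harnack inequality. Let $\mathcal M^-$ be a Pucci minimal operator, and let $Z\ge0$ be continuous with $\mathcal M^-(D^2Z)\le CZ$ in the viscosity sense. Then $\|Z\|_{L^p(B)}\le C'\inf_BZ$ on small interior balls $B$, where $p>0$, $C'$ and the balls are independent of $Z$. This is [CC, Theorem 4.8], applied to $Z(x)\cos(\sqrt C\,x_{n+1})$.

Finally, *comparison* holds on bounded open sets between an SL subsolution $f$ and a smooth SL solution $g$, because $f-g+\varepsilon|x|^2$ has no interior maximum.

**Proof of Proposition C.** Every eigenvalue of a matrix in $F$ exceeds $k:=\tan(c-\frac n2\pi)$, since the other $n-1$ arctangents are less than $\frac\pi2$. Vectors of the form $(V\cdot\xi,\xi)$ are dense in $\mathbb R^{n+1}$. So by (T1), $\Theta(A)\ge c$ implies $A\ge k\operatorname{diag}(0,I)$. Hence $u-\frac k2|x|^2$ has nonnegative Hessian in the viscosity sense, and is locally convex. For any $k'>k$ we have $\Theta(\operatorname{diag}(0,R,\dots,R,k'))\ge c$ when $R$ is large, which gives optimality. ∎

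**Lemma 1.** *(a) If $A\in F$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, then $\operatorname{tr}A\ge0$ and $\lambda_1+(n-1)\lambda_n\ge0$.*

*(b) If $G(A)=\theta$, $B\in F$ and $|A|,|B|\le M$, then*

$$
\operatorname{tr}\big((I+A^2)^{-1}(B-A)\big)\ge\kappa|B-A|^2 .
$$

*Here $\kappa=0$ in the exceptional case, and $\kappa=\kappa(n,\theta,M)>0$ otherwise.*

*Proof.* The left side in (b) is $DG(A)(B-A)$, which is nonnegative by (T2). The exceptional case is now clear, so we exclude it.

(a) Write $\lambda_j=\cot\beta_j$ with $\beta_j\in(0,\pi)$. Then $\sum\beta_j\le\frac n2\pi-\theta\le\pi$. For $i\neq j$ we get $\beta_i+\beta_j<\pi$, that is, $\lambda_i+\lambda_j>0$. If $\lambda_n<0$, then

$$
\sum_{j<n}\frac1{\lambda_j}=\sum_{j<n}\tan\beta_j\le\tan\sum_{j<n}\beta_j\le\tan(\pi-\beta_n)=\frac1{|\lambda_n|}. \tag{1}
$$

These facts give (a). The first inequality in (1) is strict if $n\ge3$, and the second is strict if $\theta>\frac{n-2}2\pi$.

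(b) We refine the computation behind (T2). For diagonal $A$, put $\xi_j=H_{jj}/(1+\lambda_j^2)$. Then $DG(A)H=\sum\xi_j$ and

$$
-D^2G(A)(H,H)=\sum_{i\ne j}\frac{(\lambda_i+\lambda_j)H_{ij}^2}{(1+\lambda_i^2)(1+\lambda_j^2)}+2\sum_j\lambda_j\xi_j^2 .
$$

This is positive whenever $H\ne0$ and $\sum\xi_j=0$. If $\lambda_n\ge0$, that is clear because $\lambda_{n-1}>0$. If $\lambda_n<0$, it follows from the strict form of (1) and

$$
\xi_n^2\le\Big(\sum_{j<n}\lambda_j^{-1}\Big)\Big(\sum_{j<n}\lambda_j\xi_j^2\Big).
$$

If (b) fails, there are $A_k,B_k$ as in (b) such that $H_k=B_k-A_k$ satisfies $DG(A_k)H_k<k^{-2}|H_k|^2$. Replace $H_k$ by $H_k/k$. Then $A_k+H_k\in F$, $H_k\to0$, and $0\le DG(A_k)H_k\le k^{-1}|H_k|^2$. Along a subsequence, $A_k\to A$ and $H_k/|H_k|\to H$. Taylor's formula gives $DG(A)H=0$ and $D^2G(A)(H,H)\ge0$, a contradiction. ∎

## 3. The Legendre transform

In §§3–4, $u\in C([0,1]\times D)$ is a solution with $\phi_0,\phi_1\in C^{1,1}_{\rm loc}(D)$. For $\tau\in\mathbb R$ put

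$$
w_\tau(x)=\min_{0\le t\le1}\big(u(t,x)-t\tau\big),\qquad \Omega_\tau=\{x\in D: w_\tau<\min(\phi_0,\phi_1-\tau)\},\qquad K_\tau=D\setminus\Omega_\tau .
$$

We call $\phi_0$ and $\phi_1-\tau$ the *obstacles*, and a minimizing $t$ a *$(\tau,x)$-minimizer*. The function $w$ is continuous, and it is concave in $\tau$ with slopes in $[-1,0]$. By (T1), each $w_\tau$ is an SL subsolution and $u=\sup_\tau(w_\tau+t\tau)$. The locally uniform limits $\phi_0=\lim_{\tau\to-\infty}w_\tau$ and $\phi_1=\lim_{\tau\to\infty}(w_\tau+\tau)$ are SL subsolutions too.

### 3.1 Regularity in $x$

For the Laplacian, the estimate in the next lemma is due to Darvas and Rubinstein [DR1].

**Lemma 2.** *The function $w_\tau$ is a smooth SL solution in $\Omega_\tau$. On each $D'\Subset D$, both $\nabla w_\tau$ and $D^2w_\tau$ are bounded independently of $\tau$.*

*Proof.* Let $q$ be a quadratic such that $w_\tau-q$ has a strict local minimum, equal to $0$, at $x\in\Omega_\tau$. For small $r$, the function $u-t\tau-q$ has minimum $0$ on $[0,1]\times\overline B_r(x)$ and is positive on the boundary of this cylinder. So $u-t\tau-q-\varepsilon t^2$ has an interior minimum for small $\varepsilon>0$. Since $-u$ is a subsolution of phase $-c$, we get $-\frac\pi2-G(D^2q)\ge-c$, that is, $G(D^2q)\le\theta$. With (T3), this proves the first claim.

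Next we bound $D^2w_\tau(x)$ for $x\in D'\cap\Omega_\tau$. Let $d=\operatorname{dist}(x,K_\tau)$. The local oscillation of $w_\tau$ is at most that of $u$, so by (T3) we may assume that $d$ is small.

Take $z\in K_\tau$ with $|x-z|=d$. Subtract from $w_\tau$ the tangent affine function at $z$ of an obstacle that touches $w_\tau$ there. The result $f$ is an SL subsolution with $f(z)=0$ and $f<C_0d^2$ on $\overline B_{6d}(z)$. By (T3), it suffices to prove $f(x')\ge-Cd^2$ for $x'\in B_{d/2}(x)$.

* Suppose $n\ge3$. Put $b(\xi)=f(x')+(C_0d^2-f(x'))\,(|\xi-x'|/4d)^{1/4}$. The eigenvalues of $D^2b$ are a positive multiple of $(1,\dots,1,-\frac34)$, so $D^2b\notin F$ by Lemma 1(a). Thus $f-b$ has no local maximum in $B_{4d}(x')\setminus\{x'\}$, and so $f\le b$ there. At $z$ this gives $0\le f(x')+2^{-1/4}(C_0d^2-f(x'))$, as required.
* Suppose $n=2$ and $\theta>0$. Then $f+C|\cdot-z|^2$ is convex, so $f(x')\ge-f(2z-x')-Cd^2\ge-C'd^2$.
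* In the exceptional case, $C_0d^2-f$ is positive and superharmonic in $B_{2d}(z)$, and harmonic in $B_{d/2}(x')$. Taking mean values gives $C_0d^2-f(x')\le16C_0d^2$.

At points $z\in K_\tau$, the touching obstacle gives $w_\tau(z+y)+w_\tau(z-y)-2w_\tau(z)\le C|y|^2$. So along every line, the upper second symmetric derivative of $w_\tau$ is at most $C$ at every point of $D'$. By Schwarz's theorem on symmetric derivatives, $D^2w_\tau\le CI$ in distributions. Since $\Delta w_\tau\ge0$ by Lemma 1(a), the Hessian is bounded. The gradient bound follows from the Hessian and oscillation bounds. ∎

**Conventions.** When working on $D'\Subset D$, we fix $D''$ with $D'\Subset D''\Subset D$. We fix a bound $M$ for the first and second derivatives of $\phi_0$, $\phi_1$ and all $w_\tau$ on $D''$. Increments $y$ are small enough that we stay in $D''$. Constants may depend on $u$, $D'$ and $D''$, but not on $\tau$ or on increments.

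On $\Omega_\tau\cap D''$ put

$$
L=\operatorname{tr}\big(\mathbf a(x)D^2\,\cdot\,\big),\qquad \mathbf a=\big(I+(D^2w_\tau)^2\big)^{-1},\qquad \nu I\le \mathbf a\le I,\quad \nu=(1+M^2)^{-1}.
$$

By Lemma 1(b),

$$
L\big(w_{\tau'}(\cdot+y)-w_\tau\big)\ge0\quad\text{a.e. in }\Omega_\tau,\ \text{ for all }\tau',y. \tag{2}
$$

For $\tau\in\mathbb R$ and $s>0$ define

$$
T_-=\frac{w_{\tau-s}-w_\tau}s,\qquad T_+=\frac{w_\tau-w_{\tau+s}}s,\qquad T=\frac{T_-+T_+}2,\qquad v=\frac{T_+-T_-}s .
$$

Then $0\le T_-\le T_+\le1$, and every $(\tau,x)$-minimizer lies in $[T_-(x),T_+(x)]$. Heuristically, $T$ is $t$ and $v$ is $1/u_{tt}$. We have $T_-=0$ where $w_\tau=\phi_0$, and $T_+=1$ where $w_\tau=\phi_1-\tau$. Hence

$$
\min(T,1-T)\le sv/2\quad\text{on }K_\tau. \tag{3}
$$

### 3.2 Reduction to a bound on $u_{tt}$

**Lemma 3.** *For each ball $B\Subset D$ there is $\Lambda>0$ such that $w_\tau(x)-\frac\Lambda2(\tau^2+|x|^2)$ is concave on $\mathbb R\times B$.*

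*Proof.* We use a one-sided Bernstein argument in the spirit of [CDV]. Take $B\Subset D'\Subset D$ and $\eta\in C_c^\infty(D')$ with $\eta=1$ on $B$. For $s>0$ and small $y\ne0$ put

$$
Y(x)=\frac{w_{\tau+s}(x+y)+w_{\tau-s}(x-y)-2w_\tau(x)-M|y|^2}{s|y|}.
$$

On $K_\tau$ the obstacles give $Y\le0$. So $U=\{Y>0\}\cap D'$ lies in $\Omega_\tau$, and $LY\ge0$ on $U$ by (2). By Cauchy–Schwarz, $L(\eta^2Y^2)\ge-CY^2$ on $U$.

Taylor's formula and $v\ge0$ give $Y\le|\nabla T_-+\nabla T_+|$. By (2), $T_-$ and $1-T_+$ are nonnegative $L$-subsolutions. So on $U$ the function $Q=T_-^2+(1-T_+)^2$ satisfies

$$
LQ\ge2\nu\big(|\nabla T_-|^2+|\nabla T_+|^2\big)\ge\nu Y^2 .
$$

For large $C_1$, therefore, $\eta^2Y^2+C_1Q$ is an $L$-subsolution on $U$. It is at most $2C_1$ on $\partial U$, hence also on $U$. Thus the second difference of $w$ with increment $(s,y)$ is at most $M|y|^2+\sqrt{2C_1}\,s|y|$ on $\mathbb R\times B$. The lemma follows. ∎

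**Lemma 4.** *Let $J\subset(0,1)$ be an open interval and $B\Subset D$ a ball. If $u_{tt}\le N$ on $J\times B$ in distributions, then $D^2u$ is bounded on $J\times B$.*

*Proof.* Define $\hat u(t,x)=\max_\tau(w_\tau(x)+t\tau-\Lambda\tau^2)$ on $\mathbb R\times B$. Then $\hat u+\frac M2|x|^2$ is convex, being a supremum of convex functions. Also

$$
\hat u-\frac\Lambda2|x|^2-\frac{t^2}{2\Lambda}=\max_\tau\Big[w_\tau(x)-\frac\Lambda2(\tau^2+|x|^2)-\frac{(t-\Lambda\tau)^2}{2\Lambda}\Big]
$$

is concave, because the bracket is jointly concave in $(\tau,t,x)$. So $\nabla\hat u$ is Lipschitz.

On $J\times B$ the function $u$ is continuous, and it is convex and differentiable in $t$. So $u_t$ is continuous. With $\tau=u_t(t,x)$ and $\tau'=u_t(t,x')$ we have

$$
w_\tau(x')-w_\tau(x)\le u(t,x')-u(t,x)\le w_{\tau'}(x')-w_{\tau'}(x).
$$

By Lemma 2, $\nabla w_\tau(x)$ is jointly continuous. Hence $u$ is $C^1$, with space-time gradient $\nabla u=(\tau,\nabla w_\tau(x))$.

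The same $\tau$ attains the maximum defining $\hat u(t+2\Lambda\tau,x)$. Therefore

$$
\nabla u(t,x)=\nabla\hat u\big(t+2\Lambda u_t(t,x),\,x\big). \tag{4}
$$

Since $u_t$ is Lipschitz in $t$, (4) shows that $\nabla_xu$ is Lipschitz in $t$. So the distribution $\nabla_xu_t=\partial_t\nabla_xu$ is bounded, and $u_t$ is Lipschitz in $(t,x)$. By (4) again, $\nabla u$ is Lipschitz. ∎

**Lemma 5.** *Let $J\subset(0,1)$ be an open interval, $x\in D$ and $N>0$.*

*(a) If $u_{tt}(\cdot,x)\le N$ fails on $J$, there are pairs $(\tau,s)$, with $s$ arbitrarily small, such that $T_\pm(x)\in J$, $x\in\Omega_\tau$ and $v(x)<2/N$.*

*(b) If $u_{tt}(\cdot,x)\le N$ on $J$, and $t$ is a $(\tau,x)$-minimizer with $t\pm s/N\in J$, then $v(x)\ge1/N$.*

*Proof.* (a) There are $t^-\le t^+$ in $J$ and subgradients $\tau^\pm$ of $u(\cdot,x)$ at $t^\pm$ with $\tau^+-\tau^->N(t^+-t^-)$. Bisect $[\tau^-,\tau^+]$ and choose a minimizer for the midpoint. One of the two halves retains the strict inequality. So we may assume $\tau^\pm=\tau\pm s$ with $s$ as small as we like.

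Then $t^-\le T_-(x)\le T_+(x)\le t^+$, which gives $v(x)<2/N$. All $(\tau,x)$-minimizers lie in $J$, so $x\in\Omega_\tau$.

(b) Testing $w_{\tau\pm s}(x)$ at time $t\pm s/N$ gives $w_{\tau\pm s}(x)\le w_\tau(x)\mp st-s^2/(2N)$. Add the two inequalities. ∎

Call $(x_k,\tau_k,s_k)$ a *singular sequence at* $(t_0,x_0)\in(0,1)\times D$ if

$$
x_k\to x_0,\qquad \tau_k\to\tau_0\in\mathbb R,\qquad s_k\to0,\qquad T_k(x_k)\to t_0,\qquad v_k(x_k)\to0,
$$

where $T_k$ and $v_k$ are formed with $(\tau_k,s_k)$. By Lemmas 4 and 5,

$$
(t_0,x_0)\in\Sigma\iff\text{there is a singular sequence at }(t_0,x_0). \tag{5}
$$

In the forward direction the $\tau_k$ are bounded, because they are $t$-subgradients of $u$ at points converging to $(t_0,x_0)$.

## 4. Propagation of singularities

**Lemma 6.** *Let $D'\Subset D$ be open and connected, let $x_k\to x_0\in D'$ and $\tau_k\to\tau_0$, and fix $\gamma,C>0$. Let $Z_k\ge0$ be continuous on $D'$, and suppose that*

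* *$Z_k(x_k)\to0$;*
* *$Z_k\ge\gamma$ on $K_{\tau_k}\cap D'$;*
* *on $\{Z_k<\gamma\}$, $Z_k$ is $C^{1,1}_{\rm loc}$ and $LZ_k\le CZ_k$ a.e., where $L$ is formed with $\tau_k$.*

*Then $Z_k\to0$ in measure on $D'$, and $w_{\tau_0}$ is a smooth SL solution on all of $D'$.*

*Proof.* The function $\min(Z_k,\gamma)$ satisfies $\mathcal M^-(D^2Z)\le CZ$ in the viscosity sense on all of $D'$, with ellipticity constants $\nu$ and $1$. Indeed, a test function touching it from below at a point where $Z_k\ge\gamma$ has a local maximum there. The weak Harnack inequality along chains of balls gives $Z_k\to0$ in measure. In particular $|K_{\tau_k}\cap D'|\to0$.

Suppose $w_{\tau_0}-q$ has a strict local minimum in $D'$, for a quadratic $q$ with $G(D^2q)>\theta$. Then there are a ball $B\Subset D'$ and $\delta>0$ such that, for large $k$ and all $|p|\le\delta$, the function $w_{\tau_k}-q-p\cdot x$ has a local minimum in $B$.

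Such a minimum cannot lie in $\Omega_{\tau_k}$, where $G(D^2w_{\tau_k})=\theta$. So the uniformly Lipschitz maps $\nabla(w_{\tau_k}-q)$ send $K_{\tau_k}\cap B$ onto sets containing $B_\delta(0)$. This contradicts $|K_{\tau_k}\cap B|\to0$. Hence $w_{\tau_0}$ is an SL solution, and it is smooth by (T3). ∎

**Proposition 7.** *In the exceptional case, assume that $u$ is a geodesic with $\phi_0,\phi_1\in C^{1,1}(\overline D)$. Let $(t_0,x_0)\in\Sigma$. Then there are $\tau_0\in\mathbb R$ and an affine function $\ell:D\to(0,1)$ with $\ell(x_0)=t_0$ such that*

1. *$w_{\tau_0}$ is a smooth SL solution on $D$;*
2. *$\ell(x)$ is a $(\tau_0,x)$-minimizer for every $x\in D$;*
3. *the graph of $\ell$ lies in $\Sigma$.*

*Proof.* Fix a singular sequence at $(t_0,x_0)$ and a connected open set $D'\Subset D$ containing $x_0$. We construct functions $Z_k$ as in Lemma 6. We take $k$ large and usually drop it from the notation.

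**Step 1: construction in the non-exceptional case.** Choose $\varepsilon=\varepsilon_k>0$ with $\varepsilon_k\to0$ and $v(x_k)\le\varepsilon^2$. Put $\rho=\varepsilon s$, and write $\langle\cdot\rangle$ for the average over $y\in B_\rho(0)$. Let $\chi_\rho$ be a standard even mollifier supported in $B_\rho(0)$. Define

$$
\overline T=T*\chi_\rho,\qquad E(x)=M\varepsilon^2+s^{-2}\big\langle\,2w_\tau(x)-w_{\tau+s}(x+y)-w_{\tau-s}(x+y)\,\big\rangle .
$$

Since $|D^2w_{\tau\pm s}|\le M$ and $|D^2T|\le M/s$, we have

$$
v\le E\le v+2M\varepsilon^2,\qquad|\overline T-T|\le M\varepsilon^2s,\qquad|\nabla\overline T-\nabla T|\le M\varepsilon. \tag{6}
$$

Fix $x\in\Omega_\tau\cap D'$. For a.e. $y$ put

$$
H_\pm(y)=D^2w_{\tau\pm s}(x+y)-D^2w_\tau(x),\qquad m_\pm(y)=\operatorname{tr}\big(\mathbf a(x)H_\pm(y)\big).
$$

Lemma 1(b) gives $m_\pm\ge\kappa|H_\pm|^2$ with $\kappa>0$. Moreover

$$
\mu:=-LE(x)=s^{-2}\langle m_++m_-\rangle\ge0,\qquad D^2T(x+y)=\frac{H_-(y)-H_+(y)}{2s}.
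$$

Integrate the last identity against $\chi_\rho$ and against $\nabla\chi_\rho$. Using $\chi_\rho\le C\rho^{-n}$ and $|\nabla\chi_\rho|\le C\rho^{-n-1}$, we obtain at $x$

$$
|D^2\overline T|^2\le C\mu,\qquad|L\overline T|\le Cs\mu,\qquad|L(\nabla\overline T)|\le\frac{Cs\mu}\rho=\frac{C\mu}\varepsilon. \tag{7}
$$

The coefficients of $L$ are never differentiated here.

Let $\ell_k$ be the tangent affine function of $\overline T$ at $x_k$. Then $\ell_k(x_k)\to t_0$. Put

$$
f=\overline T-\ell_k,\qquad Z=\frac{C_1}\varepsilon E+f^2+|\nabla f|^2,
$$

where $C_1\ge1$ is a large constant independent of $k$. By (6), $Z(x_k)\le C_1(1+2M)\varepsilon\to0$. On $\Omega_\tau\cap\{Z<1\}$, (7) gives

$$
LZ\le-\frac{C_1\mu}\varepsilon+2|L\overline T|+2|\nabla f|^2+2|L(\nabla\overline T)|+2|D^2\overline T|^2\le2|\nabla f|^2\le2Z .
$$

It remains to bound $Z$ below on $K_\tau$. Suppose $x\in K_\tau\cap D'$ and $Z(x)<\gamma\le1$. Then $v(x)\le\varepsilon$. By (3), one of the nonnegative functions $T$ and $1-T$ is at most $s\varepsilon/2$ at $x$. Taylor's formula for that function, with a step of length $\sqrt\varepsilon\,s$, gives

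$$
0\le\tfrac12s\varepsilon-\sqrt\varepsilon\,s\,|\nabla T(x)|+\tfrac12M\varepsilon s .
$$

So $|\nabla T(x)|\le C\sqrt\varepsilon$. By (6) and $Z(x)<\gamma$, both $|\nabla\ell_k|$ and $\operatorname{dist}(\ell_k(x),\{0,1\})$ are at most $\sqrt\gamma+o(1)$. Hence

$$
\operatorname{dist}(\ell_k(x_k),\{0,1\})\le(1+\operatorname{diam}D')\sqrt\gamma+o(1).
$$

Since $\ell_k(x_k)\to t_0\in(0,1)$, this is impossible for a small fixed $\gamma$ and large $k$. So Lemma 6 applies.

**Step 2: construction in the exceptional case.** Here $\mathbf a$ is a scalar matrix, so we may work with $\Delta$ in place of $L$. We use the automorphism trick of Bedford and Taylor [BT].

Let $\Phi$ be a Riemann map from the unit disc onto $D$. It is a diffeomorphism up to the boundary, by the Kellogg–Warschawski theorem. For small $b\in\mathbb C$, let $g_b:\overline D\to\overline D$ be the conjugate under $\Phi$ of $z\mapsto(z+b)/(1+\bar bz)$. The function

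$$
S=w_{\tau+s}\circ g_b+w_{\tau-s}\circ g_{-b}-2w_\tau
$$

is subharmonic in $\Omega_\tau$. Since $u$ is affine in $t$ over $\partial D$, the function $w_\tau$ equals an obstacle at each point of $K_\tau\cup\partial D$. So $S\le C|b|^2$ there, and hence on all of $\overline D$.

On $D'$ we have $g_b(x)=x+\mathsf J_xb+O(|b|^2)$, where the real-linear maps $\mathsf J_x$ are uniformly invertible. (In the disc, $\mathsf J_zb=b-\bar bz^2$.) By Lemma 2,

$$
S=-s^2v-2s\,\nabla T\cdot\mathsf J_xb+O(|b|^2)\quad\text{on }D'.
$$

Choosing the direction of $b$ suitably, with $|b|=\beta s$, gives $|\nabla T|\le C(v/\beta+\beta)$ for all $\beta\in(0,1]$. Hence $|\nabla T|^2\le Cv$ wherever $v\le1$.

Put $\ell_k\equiv t_0$ and $Z=v+(T-t_0)^2$. Then $Z(x_k)\to0$. By (3), $Z\ge\gamma$ on $K_\tau$ for some fixed $\gamma\in(0,1)$. In $\Omega_\tau$, (2) gives $\mu:=-\Delta v\ge0$ and $|\Delta T|\le s\mu/2$. Therefore

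$$
\Delta Z\le-\mu+s\mu+2|\nabla T|^2\le CZ\quad\text{a.e. on }\{Z<\gamma\},
$$

and Lemma 6 applies again.

**Step 3: conclusion.** The functions $\ell_k$ do not depend on $D'$, and $D'$ is arbitrary. So Lemma 6 gives assertion 1. It also shows, using (6) in the non-exceptional case, that along a subsequence $v_k\to0$ and $T_k-\ell_k\to0$ a.e. in $D$.

Since $0\le T_k\le1$, a further subsequence of the $\ell_k$ converges to an affine function $\ell:D\to[0,1]$ with $\ell(x_0)=t_0$. As $D$ is open and $0<t_0<1$, in fact $0<\ell<1$ on $D$.

For a.e. $x$, the number $-\ell(x)$ is a limit of chord slopes of the concave function $\tau\mapsto w_\tau(x)$, over intervals shrinking to $\tau_0$. So it is a supergradient at $\tau_0$, and

$$
u(\ell(x),x)=\sup_\tau\big(w_\tau(x)+\tau\ell(x)\big)=w_{\tau_0}(x)+\tau_0\ell(x).
$$

By continuity this holds for all $x\in D$, which is assertion 2.

Finally, for a.e. $x$, the sequence $(x,\tau_k,s_k)$ is singular at $(\ell(x),x)$. Since $\Sigma$ is relatively closed, (5) gives assertion 3. ∎

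**Proof of Theorem B.** This is assertion 3 of Proposition 7. ∎

**Proof of Theorem A(1).** Suppose $\Sigma\ne\emptyset$, and take $\tau_0$ and $\ell$ from Proposition 7. By continuity, $\ell(x)$ is also a $(\tau_0,x)$-minimizer for $x\in\partial D$.

By strict convexity of $D$, we have $0<\ell<1$ at all but at most two points of $\partial D$. Wherever this holds, the affine function $t\mapsto u(t,x)-t\tau_0$ has an interior minimum, so it is constant. Since $n\ge2$, such points are dense in $\partial D$. Therefore

$$
\phi_0=\phi_1-\tau_0=w_{\tau_0}\quad\text{on }\partial D.
$$

Both obstacles are SL subsolutions, and $w_{\tau_0}$ is a smooth SL solution in $D$. By comparison both obstacles are at most $w_{\tau_0}$, so both equal $w_{\tau_0}$. Convexity in $t$ now forces $u=w_{\tau_0}+t\tau_0$. This function is smooth, a contradiction. ∎

## 5. Regularity up to the endpoints

Assume the hypotheses of Theorem A(2). Put $R=1+\max|\phi_1-\phi_0|$ and $h_\tau=\phi_0-w_\tau\ge0$.

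If $\tau\le-R$, then $w_\tau=\phi_0$ on $K_\tau\cup\partial D$, so comparison gives $w_\tau\equiv\phi_0$. Similarly $w_\tau\equiv\phi_1-\tau$ for $\tau\ge R$. So $\Omega_\tau$ is empty unless $|\tau|<R$. Since $h_\tau$ is convex in $\tau$ and $h_{-R}=0$,

$$
h_{\tau+s}\ge\Big(1+\frac s{2R}\Big)h_\tau\qquad\text{for }|\tau|<R. \tag{8}
$$

The next lemma adapts the directional monotonicity and nondegeneracy arguments for the classical obstacle problem [Ca].

**Lemma 8.** *For each $D'\Subset D$ there is $\gamma>0$ such that $v\ge\gamma$ on $D'\cap\partial\Omega_\tau$, for all $\tau$ and all $s\in(0,1]$.*

*Proof.* Let $z\in D'\cap\partial\Omega_\tau$. By the symmetry $t\mapsto1-t$, we may assume $h_\tau(z)=0$. Then $v(z)=h_{\tau+s}(z)/s^2$.

Fix $r>0$ such that the $4r$-neighbourhood of $D'$ lies in $D''$. By positivity, $D^2\phi_0-\delta_0I\in F$ on $D''$ for some $\delta_0>0$. So Lemma 1(b) gives $Lh_\tau\ge c_0>0$ in $\Omega_\tau\cap D''$.

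We claim that for a small constant $\sigma\in(0,r)$,

$$
h_\tau(x_1)\le h_{\tau+s}(x_1+y)\qquad\text{for }x_1\in\Omega_\tau\cap B_r(z),\ |y|\le\sigma s. \tag{9}
$$

On $\Omega_\tau\cap B_r(x_1)$ consider

$$
\Psi(x)=(1+C_1|y|)\,h_\tau(x)-h_{\tau+s}(x+y)-|y|\,|x-x_1|^2 .
$$

By (2) and $\phi_0\in C^3$, we have $L\Psi\ge(C_1c_0-C)|y|\ge0$ for a large constant $C_1$. We check that $\Psi\le0$ at each boundary point $x$ when $\sigma$ is small.

* If $h_\tau(x)=0$, this is clear.
* If $w_\tau(x)=\phi_1(x)-\tau$, then $h_{\tau+s}(x)=h_\tau(x)+s$. So $\Psi(x)\le C|y|-s\le0$.
* Suppose $|x-x_1|=r$. Since $h_\tau\ge0$ is bounded in $C^{1,1}(D'')$, we have $|\nabla h_\tau|\le C\sqrt{h_\tau}$ on $B_{3r}(z)$. With $\delta=1/(6R)$, this gives $h_\tau(x)\le(1+\delta s)h_\tau(x+y)+C|y|^2/s$. If $C_1\sigma\le\delta$, then $(1+C_1|y|)(1+\delta s)\le1+s/(2R)$. So (8) gives $\Psi(x)\le C|y|^2/s-|y|r^2\le0$.

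The maximum principle gives $\Psi(x_1)\le0$, which proves (9).

Put $\rho=\sigma s$. Suppose first that $w_\tau=\phi_1-\tau$ at some point of $B_\rho(z)$. Then $h_{\tau+s}\ge s$ at that point. So $h_{\tau+s}(z)\ge s-C\rho\ge s^2/2$, provided $\sigma$ is small.

Otherwise pick $x_2\in\Omega_\tau\cap B_{\rho/2}(z)$. The function $h_\tau-\frac{c_0}{2n}|x-x_2|^2$ is an $L$-subsolution in $\Omega_\tau\cap B_{\rho/2}(x_2)$. It is positive at $x_2$, and nonpositive on the part of the boundary lying in $\partial\Omega_\tau$. So it is positive at some $x_1\in\Omega_\tau\cap\partial B_{\rho/2}(x_2)$. By (9),

$$
h_{\tau+s}(z)\ge h_\tau(x_1)\ge\frac{c_0\sigma^2}{8n}s^2 .
$$

In both cases $v(z)$ is bounded below by a positive constant. ∎

**Proof of Theorem A(2).** By Lemma 4 it suffices to bound $u_{tt}$ on $(0,1)\times B$. Suppose there is no bound. Lemma 5(a) gives $s_k\to0$ and $x_k\in B\cap\Omega_{\tau_k}$ with $v_k(x_k)\to0$. Since $|\tau_k|<R$, we may assume $\tau_k\to\tau_0$ and $x_k\to x_0$.

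Take a connected open set $D'$ with $B\Subset D'\Subset D$, and let $\gamma$ be as in Lemma 8. Put $Z_k=\min(v_k,\gamma)$ on $\Omega_{\tau_k}$ and $Z_k=\gamma$ on $K_{\tau_k}$. By Lemma 8, $Z_k$ is continuous on $D'$. By (2), $Lv_k\le0$ in $\Omega_{\tau_k}$. So by Lemma 6, $w_{\tau_0}$ solves the SL equation in $D'$, and $v_k\to0$ a.e. in $D'$ along a subsequence.

Both obstacles are strict subsolutions, so each agrees with $w_{\tau_0}$ only on a closed nowhere dense subset of $D'$. Hence there is $x\in\Omega_{\tau_0}\cap D'$ with $v_k(x)\to0$.

A subsequence of $(\tau_k,x)$-minimizers converges to a $(\tau_0,x)$-minimizer $t$, and $t\in(0,1)$ because $x\in\Omega_{\tau_0}$. By Theorem A(1), $u_{tt}$ is bounded near $(t,x)$. Lemma 5(b) then bounds $v_k(x)$ away from zero, a contradiction. ∎

## 6. Failure for all other phases

We prove Theorem A(3), using the $O(n)$-invariant reduction of Solomon and Yuval [SY1]. We choose the endpoints so that an intermediate Lagrangian acquires a vertical tangent.

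Let $|c|<\frac{n-1}2\pi$ and $m(z)=\operatorname{Re}(e^{-ic}z^n)$. The curve

$$
\zeta=X+iY=\cos(n\alpha-c)^{-1/n}e^{i\alpha},\qquad|n\alpha-c|<\tfrac\pi2,
$$

lies in $\{m=1\}\cap\{X>0\}$. The bound on $c$ also ensures that $\alpha=c/(n-1)$ lies in the parameter interval.

Reparametrize the curve by $\sigma$ so that $XY'-YX'=1$, with $\sigma=0$ at $\alpha=c/(n-1)$. Since $\frac d{d\alpha}\log X=\tan(n\alpha-c)-\tan\alpha$, the function $\omega=X'/X$ has the sign of $\sigma$. Fix $a>0$ such that $\zeta$ is defined on $[-2a,2a]$.

**The data.** Choose $\sigma_1\in C_c^\infty(\mathbb R)$ with $0\le\sigma_1\le2a$ and $\sigma_1=2a$ near $0$. For large $N$, choose $\sigma_0\in C_c^\infty(\mathbb R)$ with

$$
-2a\le\sigma_0\le0,\qquad\sigma_0'\le1,\qquad\sigma_0(0)=-a,\qquad\sigma_0'(0)=-N .
$$

Put $\sigma_t=(1-t)\sigma_0+t\sigma_1$, and consider $\omega(\sigma_t(q))\,\sigma_t'(q)$ on $[0,1]\times\mathbb R$. For $t=0,1$ it is bounded below independently of $N$. At $(t,q)=(\frac12,0)$ it equals $-\frac N2\omega(\frac a2)$. So for large $N$ its minimum is a negative number $-1/\lambda_*$, attained only at times $t\in(0,1)$.

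For $\lambda\in[\lambda_*/2,\lambda_*]$ and $0<\varrho\le\varrho_1$ put

$$
r+ip=\varrho\,\zeta\big(\sigma_t(\lambda\log\varrho)\big).
$$

Here $\varrho_1$ is so large that $\sigma_t(\lambda\log\varrho)=0$ near $\varrho_1$ for all these $\lambda$. Then

$$
m(r+ip)=\varrho^n,\qquad r_\varrho=X\,\big(1+\lambda\,\omega(\sigma_t)\sigma_t'\big).
$$

Let $D$ be the ball of radius $\varrho_1X(0)$ centred at the origin.

**Smooth geodesics for $\lambda<\lambda_*$.** In this range $r_\varrho>0$, so we can define $u=u^\lambda$ by

$$
u(t,x)=\int_0^\varrho p\,r_\varrho\,d\varrho\qquad\text{where }|x|=r(t,\varrho). \tag{10}
$$

This function is smooth, and equals $\frac12\tan(\frac c{n-1})|x|^2$ near $x=0$. We have $u_r=p$, and in the coordinates $(t,\varrho)$,

$$
\partial_\varrho(u_t)=p_tr_\varrho-p_\varrho r_t=\varrho\,(\sigma_1-\sigma_0)(\lambda\log\varrho).
$$

So $u_t$ depends only on $\varrho$. In particular $u$ is affine in $t$ over $\partial D$.

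Now regard $m=m(r+iu_r)=\varrho^n$ as a function of $(t,r)$. Direct computation gives

$$
nr^{n-1}\operatorname{Re}\big(e^{-ic}\det(I+iD_x^2u)\big)=m_r>0,
$$

$$
nr^{n-1}\operatorname{Im}\big(e^{-ic}\det(\operatorname{diag}(0,I)+iD^2u)\big)=u_{tt}m_r-u_{tr}m_t=0 .
$$

The last expression vanishes because $u_t$ and $m$ are both functions of $\varrho$.

Near $x=0$ we have $|G(D_x^2u)-c|=\frac{|c|}{n-1}<\frac\pi2$. By the first identity and continuity, $|G(D_x^2u)-c|<\frac\pi2$ everywhere.

Where the first row of $D^2u$ is nonzero, the second identity gives $\Theta(D^2u)\equiv c \pmod\pi$. Since $|\Theta(D^2u)-c|<\pi$, we get $\Theta(\pm D^2u)=\pm c$. Where the first row vanishes, $\Theta(\pm D^2u)=\pm G(D_x^2u)+\frac\pi2\ge\pm c$. So $u^\lambda$ is a geodesic.

**The limit $\lambda\uparrow\lambda_*$.** The functions $u^\lambda$ are uniformly Lipschitz. A subsequence converges uniformly to a geodesic $u$, which satisfies (10) with $\lambda=\lambda_*$. For $t=0,1$ we still have $r_\varrho>0$. So the endpoints are smooth, and they are positive by the argument above.

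For some $t_*\in(0,1)$, the nonnegative function $r_\varrho(t_*,\cdot)$ has a first zero $\varrho_*\in(0,\varrho_1)$. It vanishes there to at least second order, so $|r(\varrho)-r(\varrho_*)|\le C|\varrho-\varrho_*|^3$. On the other hand $p_\varrho(t_*,\varrho_*)\ne0$, because $m(r+ip)=\varrho^n$.

Since $u_r=p$ for $\varrho<\varrho_*$, the derivative $u_r(t_*,\cdot)$ is not Hölder continuous with any exponent greater than $\frac13$ at the interior radius $r(t_*,\varrho_*)$. ∎

## 7. Further sharpness

Let $c\ge\frac{n-1}2\pi$ and $\theta=c-\frac\pi2$.

**(a) Geodesics need not be $C^2$ in the interior, even with quadratic endpoints.** Let $n\ge2$ and let $D$ be the unit ball. Let $u$ be the geodesic joining the positive endpoints $\phi_j=\frac{a_j}2|x|^2$, where $\tan\frac\theta n<a_0<a_1$.

For $z=r+ip$ with $r>0$ and $p>r\tan\frac\theta n$, we have $|(n-1)\arg z-\theta|<\frac\pi2$. So the polynomial $m(z)=\operatorname{Re}(e^{-ic}z^n)$ satisfies $\partial_pm>0$ there, and increases from $0$ to $\infty$ in $p$. Let $p=P(r,m)$ be the inverse function. For fixed $m$, differentiating $m(r+iP)=m$ in $r$ shows that a radial function with derivative $P(\cdot,m)$ solves the SL equation.

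Put $\mu_j=m(1+ia_j)$. For $m$ near $\mu_0$ set

$$
r_1=(m/\mu_1)^{1/n},\qquad r_0=\min\{1,(m/\mu_0)^{1/n}\},\qquad\tau(m)=\phi_1(r_1)-\phi_0(r_0)+\int_{r_1}^{r_0}P\,dr .
$$

Consider the radial function that equals $\phi_1-\tau$ on $[0,r_1]$, has derivative $P$ on $[r_1,r_0]$, and equals $\phi_0$ on $[r_0,1]$. It is a $C^{1,1}$ SL subsolution. It lies below both obstacles, since its derivative is between $a_0r$ and $a_1r$. It solves the SL equation off its contact set and agrees with $w_\tau$ on $\partial D$. By comparison in both directions, it equals $w_\tau$.

We have $\tau'(m)=\int_{r_1}^{r_0}P_m\,dr>0$. For fixed $|x|\in((\mu_0/\mu_1)^{1/n},1)$, the $(\tau,x)$-minimizer is

$$
t(\tau)=-\partial_\tau w_\tau(x)=1-\frac{\int_{r_1}^{|x|}P_m\,dr}{\int_{r_1}^{r_0}P_m\,dr}\in(0,1).
$$

The numerator is smooth and positive, while the denominator has a corner at $m=\mu_0$. So $t(\tau)$ has distinct finite one-sided derivatives there. Since $u_t(t(\tau),x)=\tau$, the derivative $u_{tt}$ does not exist at this interior point.

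**(b) The estimates cannot extend to the lateral boundary.** In Theorem A(1), suppose that $c>\frac{n-1}2\pi$ and that $\phi_1-\phi_0$ is not constant on $\partial D$. Then $u$ is not Lipschitz on $[0,1]\times\overline D$.

Indeed, otherwise each $w_\tau$ would be Lipschitz and semiconvex on $\overline D$, hence semiconvex along smooth curves in $\partial D$. But $w_\tau=\min(\phi_0,\phi_1-\tau)$ on $\partial D$, and this has a concave corner for suitable $\tau$.

**(c) Theorem A(1) fails for $n=1$.** For $n=1$ and $c=\frac\pi2$, the DSL is the homogeneous Monge–Ampère equation for convex functions. On the unit square, the function

$$
u=|x-t|+\frac{(x-t)_+^2}{1-t}+\frac{(t-x)_+^2}t
$$

is convex, and affine along a segment through each interior point. It is affine in $t$ for $x=0,1$, and its endpoints are smooth and uniformly convex. So it is a geodesic that is not $C^1$.

**(d) Theorem B is sharp.** If $a_{00}>0$, then $\Theta(A)=\frac\pi2+G(A^+-aa^T/a_{00})$ [PR, §5]. Approximating $|\cdot|$ by smooth functions with positive second derivative gives two families of solutions with smooth endpoints.

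* If $W$ solves the SL equation and $\ell:D\to(0,1)$ is affine, then $W(x)+|t-\ell(x)|$ is a solution. So every hyperplane section allowed by Theorem B occurs.
* In the exceptional case, $|t-H(x)|$ is a solution for every harmonic $H:D\to(0,1)$. So this case must be excluded from Theorem B.
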